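# Reading a formula aloud: a short proof that service composition is EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muscholl and Walukiewicz proved that it is EXPTIME-complete to decide whether a deterministic automaton is simulated by an asynchronous product of deterministic automata. We give a short proof. The components store a truth assignment, and the specification recites lists of variables and clauses. A variable lets the simulating player choose its value, and a clause can be matched only if it is true. The reduction uses components with at most two states and a specification with a single binary choice. A counting argument then reduces the alphabet to two letters.

## 1. Introduction

An *automaton* is a finite labelled transition system with an initial state. It is *deterministic* if every state has at most one outgoing transition with each label. As in [7], transitions may be missing.

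The states of the *asynchronous product* $A=A_1\otimes\dots\otimes A_k$ are tuples of component states, and it starts in the tuple of initial states. It reads a letter by letting exactly one component read that letter while the others stay put.

We use the usual game description of simulation. At each step Spoiler takes a transition of an automaton $B$, and Duplicator must answer with a transition of $A$ that has the same label. Then $A$ *simulates* $B$, written $B\preceq A$, if and only if Duplicator has a strategy with which she is never stuck.

**Theorem.** *Given deterministic automata $B,A_1,\dots,A_k$, deciding whether $B\preceq A_1\otimes\dots\otimes A_k$ is EXPTIME-complete. This remains true under either of the following restrictions.*

**(a)** *Each $A_i$ has at most two states, and $B$ consists of two cycles that share only the initial state.*

**(b)** *The alphabet is any fixed alphabet with at least two letters.*

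### Previous work

This is the composition problem for web services in the Roman model. Berardi et al. [1] showed that it is in EXPTIME. Muscholl and Walukiewicz [7] proved the matching lower bound, and statement (b) also appears in their paper. Theirs is the only earlier proof of this lower bound that I know.

Related work treats simulation for products with synchronization [3, 6]. Bozzelli, Legay and Pinchinat [2] prove EXPTIME-hardness without synchronization, even for disjoint component alphabets. Their result needs nondeterministic automata, since the deterministic case with disjoint alphabets is in polynomial time [7].

### What is new

The contribution is a simpler proof, which also gives the restriction (a). It starts from the same fact as [7], that alternating polynomial space equals EXPTIME [4], and needs no other hardness result.

In [7], the specification $B$ follows the moves of an alternating machine. Since $B$ cannot see the tape, Spoiler guesses the symbols and moves, and wrong guesses are punished through a sink state that simulates everything. Each tape cell is stored in two automata. One protocol communicates existential choices to $B$, and another passes the head to the neighbouring pair of automata. The proof checks right and wrong guesses for each kind of configuration.

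Here **$B$ never needs to learn anything about the computation**. Duplicator writes down the next configuration herself, and $B$ checks it with a fixed list of clauses. This removes the guesses, the sink, both protocols and the case analysis. It also makes the passage to two letters easy, because Duplicator knows almost every letter in advance.

Several ingredients are classical. The description of a machine step by clauses is Cook's [5]. Games in which the players repeatedly reassign Boolean variables go back to Stockmeyer and Chandra [9]. Self-loops that signal satisfied clauses occur in lower bounds for Basic Parallel Processes; see Srba [8].

## 2. The starting point

The upper bound is immediate. Build the product, which has exponential size. Start with all pairs of a state of $B$ and a state of the product, and delete pairs that violate the simulation condition until none does.

For the lower bound, fix a language in EXPTIME. By [4], it is accepted by a one-tape alternating Turing machine $M$ working in polynomial space. As usual, we assume that every computation halts and that every non-halting configuration has two moves, numbered 0 and 1 and possibly equal.

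For a configuration $C$ and bits $u,z$, let $\operatorname{next}(C,u,z)$ be the result of move $u$ if $C$ is universal, the result of move $z$ if $C$ is existential, and $C$ itself if $C$ is halting. By the definition of alternation, $M$ accepts an input if and only if Duplicator can avoid losing the following game.

> **Machine game.** Start in the initial configuration. In each round Spoiler picks a bit $u$, then Duplicator picks a bit $z$, and the configuration $C$ becomes $\operatorname{next}(C,u,z)$. Duplicator loses if the new configuration is rejecting.

We describe a round by clauses. Given the input, write each configuration as a string of $n$ bits, with $n$ polynomial in the input length. The string has one block of constant length for each tape cell. A block records the cell's symbol and, if the head is there, the state. Take Boolean variables $X=x_1,\dots,x_n$, $Y=y_1,\dots,y_n$ and $z$.

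Fix $u$. Block $i$ of $\operatorname{next}(X,u,z)$ is determined by $z$ and the at most three blocks $i-1,i,i+1$ of $X$. So the condition "block $i$ of $Y$ has this value and does not contain a rejecting state" involves a constant number of variables. Express it with one clause for each forbidden assignment to those variables. The conjunction over all $i$ is a CNF formula $\varphi_u$ with $O(n)$ clauses such that, whenever $X$ holds a configuration,

$$
\varphi_u(X,z,Y)\iff Y=\operatorname{next}(X,u,z)\text{ and }Y\text{ is not rejecting}. \tag{1}
$$

Finally, let $\psi=\bigwedge_j (x_j\vee\neg y_j)\wedge(\neg x_j\vee y_j)$, which says that $X=Y$.

## 3. The reduction

**Letters.** The letters are the variables, the clauses of $\varphi_0,\varphi_1,\psi$, and two further letters $s_0,s_1$.

**Components.** For each variable $v$ there is an automaton $A_v$ with states 0 and 1 and the following transitions.

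- The letter $v$ leads from each state to the other.
- A clause loops at state 1 if it contains the literal $v$, and at state 0 if it contains the literal $\neg v$.

One more automaton, $I$, has a single state, with a loop on every variable and on $s_0$ and $s_1$.

A state of the product $A$ of these automata is a truth assignment. Initially $X$ holds the initial configuration and all other variables are 0. The letters $s_0,s_1$ can always be read and change nothing. The other letters behave as follows.

> **Reading a variable $v$ lets Duplicator choose its value.** She flips it by moving $A_v$ or keeps it by moving $I$. Nothing else changes.
>
> **Reading a clause tests it.** Some component can read the clause exactly when one of its literals is true. Nothing changes.

**Specification.** The automaton $B$ consists of two cycles through its initial state, spelling the words

$$
w_u \;=\; s_u\;\; z\;\; y_1\cdots y_n\;\; \varphi_u\;\; x_1\cdots x_n\;\; \psi \qquad (u=0,1),
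$$

where a formula stands for the list of its clauses. All the automata are deterministic and can be built in polynomial time.

**Correctness.** Suppose that $B$ is in its initial state and $X$ holds a configuration $C$. Spoiler chooses $u$ by playing $s_u$, and must then play the rest of $w_u$.

1. On $z\,y_1\cdots y_n$, Duplicator chooses values for $z$ and $Y$.
2. By (1), she survives $\varphi_u$ exactly when $Y=\operatorname{next}(C,u,z)$ and this configuration is not rejecting.
3. On $x_1\cdots x_n$, she chooses new values for $X$.
4. She survives $\psi$ exactly when she has copied $Y$ into $X$.

So her ways to survive $w_u$ correspond exactly to the bits $z$ for which $\operatorname{next}(C,u,z)$ is not rejecting. Afterwards $X$ holds that configuration, and $B$ is back in its initial state. This is precisely a round of the machine game.

Hence $B\preceq A$ if and only if $M$ accepts the input. This proves EXPTIME-completeness, together with (a). ∎

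## 4. Two letters

Number the letters of Section 3 as $1,\dots,m$ and encode letter $\ell$ by

$$
h(\ell)=a\,b^{\ell}\,a\,b^{2m}.
$$

In $B$ and in every component, replace each transition $q\xrightarrow{\ell}q'$ by a path from $q$ to $q'$ that spells $h(\ell)$ through new states. Paths leaving the same state $q$ share their common prefixes. No codeword is a prefix of another, so the resulting automata are deterministic. They can be built in polynomial time. Call the new specification $B'$ and the new product $A'$, and call the original states *old*.

**Lemma.** *From a tuple $\mathbf p$ of old states, $A'$ can reach a tuple $\mathbf q$ by reading $h(\ell)$ if and only if $\mathbf p\xrightarrow{\ell}\mathbf q$ in $A$.*

*Proof.* A component that starts in an old state must first read an $a$. It can then read at most $m$ letters $b$ before it needs another $a$. The word $h(\ell)$ contains just two $a$'s. So if several components shared the word, there would be exactly two of them, each reading one $a$, and together they would read at most $2m$ letters $b$. But $h(\ell)$ contains $2m+\ell$ letters $b$.

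Thus a single component reads the whole word. By construction, it can do so exactly by following the path that replaced one of its $\ell$-transitions. ∎

We now check that $B'\preceq A'$ if and only if $B\preceq A$.

Suppose Duplicator has a winning strategy in the encoded game. In the original game she answers each letter $\ell$ by feeding $h(\ell)$ to that strategy and taking the transition given by the lemma. She is never stuck.

Conversely, suppose she has a winning strategy in the original game. In the encoded game she gives each codeword to the component that would have read the corresponding letter. For this she must know the component when the codeword begins. The first codeword of a round is $h(s_0)$ or $h(s_1)$, and both go to $I$. After it she knows $u$, and hence every remaining letter of the round. So she can follow her strategy and is never stuck.

This proves (b) for the alphabet $\{a,b\}$. Any further letters can be left unused. ∎

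**Remark.** Writing a letter's index in unary is borrowed from [7]. The encoding there adds two marker letters and gives each transition its own path, so as written it does not reach two letters or preserve determinism. Sharing prefixes restores determinism, but in general it forces Duplicator to choose a component before she knows the letter. In our instances this causes no difficulty, because the only choice in $B$ is between two letters that both belong to $I$ alone.
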